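\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-x}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{qst}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{ntn}[theorem]{Notation}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\tlf}{\trianglelefteq}
\newcommand{\trg}{T_{\mathbf{rg}}}
\newcommand{\tmt}{T_{\mathbf{mt}}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ba}{\mathfrak{B}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\av}{\operatorname{Av}}
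\newcommand{\rstr}{\upharpoonright}
\newcommand{\ev}[1]{[\![ #1 ]\!]}

\title[Keisler's order and interpretability]{Separating Keisler's order from the higher interpretability orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah's interpretability order has two parameters: the size of the interpreting theory, and the saturation $\kappa$ required of its models. It has been open whether, for countable interpreting theories, every $\kappa \geq \aleph_1$ gives Keisler's order, and whether the size matters when $\kappa$ is infinite. We answer both questions assuming $2^{\aleph_0} = \aleph_1$ and $2^{\aleph_1} = \aleph_2$. We describe a countable theory which, in ZFC, is equivalent to the random graph once $\kappa > 2^{\aleph_0}$, and also once $\kappa$ is infinite and continuum many symbols are allowed. Under the two instances of GCH we then build a regular ultrafilter which saturates the random graph but not this theory. It follows that at most one choice of the two parameters can give Keisler's order. The construction loosely resembles the proof of the Malliaris--Shelah separation theorem, which uses Ehrenfeucht--Mostowski templates.
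\end{abstract}

\maketitle

\section{Introduction and motivation}

This paper asks how closely Keisler's order is tracked by the interpretability orders.

Keisler's order $\tlf$ compares countable theories by the regular ultrafilters which saturate them \cite{keisler}. In \cite{Sh500}, Shelah proposed a version without ultrafilters: $T_0$ is below $T_1$ if some $T_*$ interprets both in such a way that saturation passes from $T_1$ to $T_0$. Two choices are involved. One bounds the size of $T_*$ by a cardinal $\chi$, and one considers only the $\kappa$-saturated models of $T_*$. We write $\tlf^*_{\chi,\kappa}$ for the resulting order, and $\tlf^*_\kappa$ when $\chi = \aleph_0$.

For $\kappa \leq \aleph_0$, the orders $\tlf^*_\kappa$ differ from Keisler's order already on the stable theories \cite{MS1124}, \cite{MS1149}, \cite{U1}. From $\aleph_1$ on, no difference had been found. On the stable theories they agree with $\tlf$ \cite{MS1124}, \cite{U1}. They have the same least unstable, least non-low and least non-simple theories as $\tlf$ \cite{MS1124}, \cite{U2}, and theories with $SOP_2$ are maximal in all of them \cite{MS998}, \cite{MS1051}. Ulrich records both parts of the following as unknown \cite[\S\S 1, 3]{U1}.

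\begin{qst} \label{q1} \emph{ }
\begin{enumerate}
\item Is $\tlf^*_\kappa$ equal to Keisler's order for every $\kappa \geq \aleph_1$?
\item For infinite $\kappa$, does the order change if the interpreting theory may be uncountable?
\end{enumerate}
\end{qst}

Under two instances of GCH, we show that the answer to (1) is no and the answer to (2) is yes.

\begin{theorem-x}
There is a countable unstable theory $\tmt$ such that:
\begin{enumerate}
\item[(A)] $\tmt \tlf^*_{\chi,\kappa} \trg$ whenever $\kappa > 2^{\aleph_0}$, and also whenever $\kappa \geq \aleph_0$ and $\chi \geq 2^{\aleph_0}$.
\item[(B)] If $2^{\aleph_0} = \aleph_1$ and $2^{\aleph_1} = \aleph_2$, then some regular ultrafilter on $\omega_1$ saturates $\trg$ but not $\tmt$.
\end{enumerate}
So under the hypothesis of $\mathrm{(B)}$, $\tlf^*_{\chi,\kappa}$ differs from Keisler's order for every pair $(\chi,\kappa) \neq (\aleph_0, \aleph_1)$.
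\end{theorem-x}

Here $\trg$ is the theory of the random graph. The theorem has two limits. The separation is a consistency result, and the pair $(\aleph_0,\aleph_1)$ remains open for countable theories.

The reason for (A) is that the only hard types of $\tmt$ ask for a pseudofinite sequence which agrees somewhere with each of many given sequences. The place of agreement may be taken so close to the standard integers that only the standard parts of the given sequences matter. Hence the problem has size at most continuum, however large the type is.

The proof of (B) loosely resembles that of the separation theorem of Malliaris and Shelah \cite{MS1149}. They fix a skeleton in advance and repeatedly enrich the template built over it. Each new element is a term in a small piece of the skeleton. The types of one theory have weak definitions over such pieces, and so can be realized. A type of the other theory shears over every such piece, and so stays omitted. Our skeleton is an $\omega_1$-sequence of reals, and names in a measure algebra take the place of terms. The condition to be maintained, \emph{thinness}, says that each name misses almost all of the skeleton. The role of weak definability is played by the fact that an event is correlated with only countably many formulas of a given type of the random graph.

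Several ingredients are borrowed. Theories assembled from sequences of finite graphs were brought into this subject in \cite{MS1167}. The passage from a Boolean algebra to a regular ultrafilter, and the generic coloring used to realize types of the random graph, come from \cite{MS999}. Slaloms and infinitely equal reals are standard tools \cite{BJ}, and the skeleton is a kind of Sierpi\'nski set. Thinness is a relative of Baumgartner's measure zero ultrafilters \cite{baum}, and our use of clubs of countable models is in the style of Shelah's oracle method \cite[Ch.~IV]{pif}.

Part (A) is proved in \S\S \ref{s:theory}--\ref{s:red}, and part (B) in \S\S \ref{s:skel}--\ref{s:sep}. The consequences for the orders are drawn in \S \ref{s:cons}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Basic notation and definitions}

\begin{conv}
Theories are complete. Apart from interpreting theories, and from \ref{o:unctble}, they are countable. Every model counts as $1$-saturated. We write $\cc$ for $2^{\aleph_0}$.
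\end{conv}

\begin{defn}[Keisler's order]
A regular ultrafilter $\de$ on $\lambda$ \emph{saturates} $T$ if $M^\lambda/\de$ is $\lambda^+$-saturated for some, equivalently every, $M \models T$. We write $T_0 \tlf T_1$ if every regular ultrafilter which saturates $T_1$ saturates $T_0$.
\end{defn}

\begin{defn}[Interpretability orders] \label{d:star}
Let $\chi$ be infinite, and let $\kappa$ be infinite or $1$. We write $T_0 \tlf^*_{\chi,\kappa} T_1$ if for every infinite $\lambda$ there is a theory $T_*$ of size at most $\chi$, interpreting $T_0$ and $T_1$, with the following property. In any $\kappa$-saturated model of $T_*$, if the interpreted model of $T_1$ is $\lambda^+$-saturated, then so is the interpreted model of $T_0$.
\end{defn}

This is the convention of \cite{Sh500} and \cite{U1}. In \cite{MS1124} one asks instead that $\lambda$-saturation transfer for all large regular $\lambda$; we return to this in \ref{d:conv}. Increasing $\chi$ or $\kappa$ can only enlarge the relation. Ultrapowers commute with interpretations, and regular ultrapowers in a countable language are $\aleph_1$-saturated. This gives Shelah's remark:

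\begin{obs} \label{o:refine}
If $T_0 \tlf^*_{\aleph_1} T_1$ then $T_0 \tlf T_1$.
\end{obs}

A filter $\de_0$ on $\omega_1$ is \emph{regular} if it contains a family of $\aleph_1$ sets such that each point lies in only finitely many of them. It is \emph{$\aleph_2$-good} if, for each order-reversing $f : [\omega_1]^{<\aleph_0} \to \de_0$, there are sets $C_\alpha \in \de_0$ with $\bigcap_{\alpha \in s} C_\alpha \subseteq f(s)$ for all nonempty finite $s$. Part (B) relies on one quoted result. It is stated in \cite{MS999} for excellent filters, which are shown there to b\,e the same as good filters.

\begin{fact}[\cite{MS999}, Theorem 8.1 and Appendix] \label{f:good}
Let $\ba$ be a complete Boolean algebra of size at most $2^{\aleph_1}$ with the countable chain condition. Then there are a regular $\aleph_2$-good filter $\de_0$ on $\omega_1$ and a surjective homomorphism $\jj : \mathcal{P}(\omega_1) \to \ba$ with $\jj^{-1}(1) = \de_0$.
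\end{fact}

\section{A theory of matching sequences} \label{s: theory} \label{s:theory}

\begin{ntn}
Let $n_j = 2^{(j+1)^2}$, identified with the set of smaller integers. Let $X = \prod_{j<\omega} n_j$, and for $m \geq 1$ let $W_m = \prod_{j<m} n_j$. Two sequences, finite or infinite, \emph{match} if they take the same value at some point of their common domain.
\end{ntn}

\begin{defn}
The \emph{left colors} of level $m$ are the elements of $W_m$. The \emph{right colors} of level $m$ are the elements of a second copy of $W_m$, together with a symbol $*$. A left color $v$ and a right color $u$ of the same level are \emph{compatible} if $u = *$ or $u$ matches $v$.
\end{defn}

\begin{obs} \label{o:compat}
Any $m$ right colors of level $m$ are compatible with a common left color. All left colors of level $m$ are compatible with a common right color.
\end{obs}

\begin{proof}
Given $u_0, \dots, u_{m-1}$, choose $v$ with $v(j) = u_j(j)$ whenever $u_j \neq *$. For the second statement use $*$.
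\end{proof}

\begin{defn} \label{d:G}
For $m \geq 1$, let $G_m$ be a countable bipartite graph in which each left (right) vertex has a left (right) color of level $m$, such that:
\begin{enumerate}
\item[(a)] adjacent vertices have compatible colors;
\item[(b)] if $\gamma$ is a color of level $m$, $Y \subseteq Z$ are finite sets of vertices, and every vertex of $Y$ is on the side opposite to $\gamma$ and has a color compatible with $\gamma$, then there is a vertex outside $Z$, of color $\gamma$, whose neighbors in $Z$ are exactly the members of $Y$.
\end{enumerate}
Such a graph is obtained by adding vertices one at a time. Let $G$ be the disjoint union of the $G_m$. Its language has the edge relation $R$, a predicate for the left side, a predicate for each color of each level, and the equivalence relation $E$ whose classes are the $G_m$. Let $\tmt = \operatorname{Th}(G)$.
\end{defn}

In a model of $\tmt$ there is one $E$-class for each standard level, and its vertices are colored. We call the other classes \emph{uncolored}, since no color predicate holds in them.

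\begin{claim} \label{c:qe}
$\tmt$ is unstable and eliminates quantifiers.
\end{claim}

\begin{proof}
By \ref{d:G}(b), $R$ has the independence property. By \ref{o:compat} and \ref{d:G}(b), if $m \geq k$ then $G_m$ satisfies the extension axioms of the random bipartite graph for sets of at most $k$ vertices. So every uncolored class satisfies all of these axioms.

Let $f$ be a finite partial isomorphism between $\aleph_0$-saturated models, and let $a$ be outside its domain. If $a$ is colored, we find an image for $a$ by \ref{d:G}(b). If $a$ is uncolored and its class meets the domain of $f$, we use the extension axioms in the corresponding uncolored class. Otherwise we take a vertex on the correct side of an uncolored class which misses the range of $f$; there is such a class by saturation.
\end{proof}

Thus the colors are invisible in the uncolored classes. They are still present in a model of arithmetic which interprets $G$, and there they control which types are realized.

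\section{Transferring saturation from the random graph} \label{s:red}

This section is in ZFC.

\begin{defn}
Take $G$ to have universe $\omega$. Let $\mathfrak{N}$ be the expansion of $(\omega, +, \cdot)$ by the relations of $G$ and by functions giving the level and (a code for) the color of each vertex. Let $\mathfrak{N}^+$ be the further expansion by a function symbol for each $r \in X$. Put $T_* = \operatorname{Th}(\mathfrak{N})$ and $T^+_* = \operatorname{Th}(\mathfrak{N}^+)$.
\end{defn}

So $T_*$ is countable, $T^+_*$ has size $\cc$, and both interpret $\tmt$. They interpret $\trg$ in the usual way: for $x<y$, join $x$ to $y$ when the binary digit of $y$ in position $x$ is $1$. A subset of a model is \emph{coded} if it is a finite set in the sense of that model.

\begin{hyp} \label{h:red}
In this section $\lambda$ is uncountable, $M$ is a model of $T_*$ or of $T^+_*$, and the random graph interpreted in $M$ is $\lambda$-saturated.
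\end{hyp}

The first claim is a familiar consequence of instability; compare \cite[Theorem 1]{U2} and the discussion of $\trg$ there.

\begin{claim} \label{c:sepsets} \emph{ }
\begin{enumerate}
\item If $A, B \subseteq M$ are disjoint and of size less than $\lambda$, then some coded set contains $A$ and misses $B$.
\item Any set of fewer than $\lambda$ nonstandard elements of $M$ has a nonstandard lower bound.
\end{enumerate}
\end{claim}

\begin{proof}
(1) As $|M| \geq \lambda$, for each $e \in A \cup B$ we may choose $y_e > e$ with $2^{y_e} \notin B$. By saturation, there is $c$ joined to all members of $A$ and all the $2^{y_e}$, and to no member of $B$. The only neighbor of $2^y$ below $2^y$ is $y$. So $c \geq y_e > e$ for all $e$. The set of positions at which $c$ has the digit $1$ is as required.

(2) By (1), some coded set contains $\omega$ and misses the given elements. Take the least element outside it.
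\end{proof}

\begin{claim} \label{c:match}
Suppose that either
\begin{enumerate}
\item[(a)] $M$ is $\cc^+$-saturated, or
\item[(b)] $M$ is an $\aleph_0$-saturated model of $T^+_*$.
\end{enumerate}
Let $m \in M$ be nonstandard, and let $A \subseteq (W_m)^M$ have size less than $\lambda$. Then some $v \in (W_m)^M$ matches, in the sense of $M$, every member of $A$.
\end{claim}

\begin{proof}
Each $u \in A$ has a standard part $r_u = u \rstr \omega \in X$. For each $r$ which occurs in this way, fix $u^r \in (W_m)^M$ with standard part $r$. In case (b), let $u^r$ be the restriction to $m$ of the function of $M$ named by $r$.

For $u \in A$, the longest common initial segment of $u$ and $u^{r_u}$ has nonstandard length. By \ref{c:sepsets}(2) there is a nonstandard $\ell \leq m$ such that $u \rstr \ell = u^{r_u} \rstr \ell$ for all $u \in A$. Consider the formulas in the variable $v$ which say that $v \in W_m$ and, for each $r$ which occurs, that
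\[ (\exists j < \ell)~ v(j) = u^r(j). \]
Any $k$ of these can be satisfied using the positions $j<k$. In case (a) they involve at most $\cc$ parameters. In case (b) they involve only $m$ and $\ell$. So they have a common solution $v$, and $v$ matches each $u \in A$ below $\ell$.
\end{proof}

\begin{theorem} \label{t:red}
In either case of $\ref{c:match}$, the model of $\tmt$ interpreted in $M$ is $\lambda$-saturated. Hence $\tmt \tlf^*_{\chi,\kappa} \trg$ if $\kappa > \cc$, and also if $\kappa \geq \aleph_0$ and $\chi \geq \cc$.
\end{theorem}

\begin{proof}
Let $C \subseteq M$ have size less than $\lambda$. Let $p(x)$ be a complete $\tmt$-type over $C$ which is not realized in $C$. By \ref{c:qe}, it suffices to realize its quantifier-free part.

Suppose first that $p$ puts $x$ in an uncolored class disjoint from $C$. By \ref{c:sepsets}(1), some element of $M$ lies above $\omega$ and above the levels of all members of $C$. Any vertex of that level, on the side specified by $p$, realizes $p$.

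Otherwise $p$ determines the level $m \in M$ of $x$, as well as its side. Let $A = \{ c \in C : R(x,c) \in p \}$. The members of $A$ have level $m$ and lie on the other side. We choose in $M$ a color $\gamma$ of level $m$, on the side of $x$, which is compatible with the color of each member of $A$.
\begin{itemize}
\item If $m$ is standard, take the color specified by $p$.
\item If $m$ is nonstandard and $x$ is on the right, take $*$.
\item If $m$ is nonstandard and $x$ is on the left, apply \ref{c:match} to those colors of members of $A$ which differ from $*$.
\end{itemize}
By \ref{c:sepsets}(1) there are coded sets $Y \subseteq Z$ with $C \subseteq Z$ and $Y \cap C = A$. Remove from $Y$ all vertices except those of level $m$, on the side opposite to $\gamma$, whose color is compatible with $\gamma$. The set $Y$ is still coded, and still contains $A$. Now \ref{d:G}(b) is a sentence of $T_*$. It provides a vertex outside $Z$, of color $\gamma$, whose neighbors in $C$ are the members of $A$. This vertex realizes $p$.
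\end{proof}

\section{The skeleton} \label{s:skel}

\begin{hyp} \label{h:gch}
From here to the end of \S \ref{s:cons}, assume $2^{\aleph_0} = \aleph_1$ and $2^{\aleph_1} = \aleph_2$.
\end{hyp}

\begin{defn}
Let $1 \leq c < \omega$. A \emph{slalom of degree $c$} is a function $S$ on $\omega$ with $S(j) \subseteq n_j$ and $|S(j)| \leq 2^{c(j+1)}$ for all $j$. It is \emph{bounded} if $S(j) = \emptyset$ for all large $j$.
\end{defn}

The pointwise union of finitely many slaloms is a slalom, of some larger degree. Also, if $S_n$ has degree $c$ for each $n<\omega$, then $j \mapsto \bigcup_{n \leq j} S_n(j)$ has degree $c+1$.

\begin{defn}[The skeleton] \label{d:skel}
List all slaloms, of all degrees, as $\langle S^\beta : \beta < \omega_1 \rangle$. For each $\alpha < \omega_1$, fix $r_\alpha \in X$ such that for every $\beta < \alpha$,
\[ r_\alpha(j) \notin S^\beta(j) \mbox{ for all large } j. \]
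\end{defn}

Such an $r_\alpha$ exists by diagonalization, since $\alpha$ is countable and $2^{c(j+1)}/n_j \to 0$ for each $c$.

\begin{ntn}
Let $\ba$ be the measure algebra of $\{-1,1\}^{\omega_2 \times \omega_1}$, with the fair product measure. For $\xi \leq \omega_2$, let $\ba_\xi$ be the complete subalgebra generated by the coordinates in $\xi \times \omega_1$. We treat elements of $\ba$ as events, ignore null sets, and write $\ev{\cdots}$ for the event that a statement holds.
\end{ntn}

Each event depends on countably many coordinates. So $|\ba| = \aleph_2$, and $|\ba_\xi| \leq \aleph_1$ for $\xi < \omega_2$.

\begin{defn}
A \emph{$\ba_\xi$-name of degree $c$} is a $\ba_\xi$-measurable random variable $\dot{S}$ with values in the countable set of bounded slaloms of degree $c$. For $r \in X$ and $k<\omega$, let
\[ \av(\dot{S}, r, k) = \ev{\, r(j) \notin \dot{S}(j) \mbox{ for all } j \geq k \,}. \]
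Suppose $U$ is an ultrafilter on a subalgebra which contains all the events $\ev{\dot{S}(j) = s}$. The \emph{standard part} $\st_U(\dot{S})$ is the slalom whose value at $j$ is the unique $s \subseteq n_j$ with $\ev{\dot{S}(j) = s} \in U$.
\end{defn}

\begin{defn}[Thin ultrafilter]
An ultrafilter $U$ on $\ba_\xi$ is \emph{thin} if for every $\ba_\xi$-name $\dot{S}$, the set
\[ \{ \alpha < \omega_1 : \av(\dot{S}, r_\alpha, k) \in U \mbox{ for some } k \} \]
contains a club.
\end{defn}

\begin{disc}
By \ref{d:skel}, almost every $r_\alpha$ eventually avoids the standard part of a given name. Thinness asks for more: in the ultrapower, $r_\alpha$ should avoid the name at the nonstandard positions too. These are the positions that were used in \ref{c:match}.
\end{disc}

To extend a thin ultrafilter we must control new names by old ones. We do so by averaging over the new coordinates.

\begin{defn}
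Let $U$ be an ultrafilter on $\ba_\xi$. For a bounded $\ba_\xi$-measurable $h$, let $\lim_U h$ be the unique real $t$ with $\ev{|h-t| < \epsilon} \in U$ for all $\epsilon > 0$. For any bounded random variable $f$ and any $b \in \ba$, put
\[ E_U(f) = \lim\nolimits_U \mathbb{E}(f \mid \ba_\xi), \qquad \mu_U(b) = E_U(1_b). \]
\end{defn}

Then $E_U$ is a positive linear functional, $\mu_U$ is a finitely additive probability measure on $\ba$, and $\mu_U(u) = 1$ for $u \in U$.

\begin{claim} \label{c:heavy}
Let $U$ be an ultrafilter on $\ba_\xi$, let $\dot{S}$ be a $\ba$-name of degree $c$, let $d \in \ba$, and let $n<\omega$. There is a $\ba_\xi$-name $\dot{H}$ of degree $c+1$ such that for all $r \in X$,
\[ \av(\dot{H}, r, n) \in U \quad \Longrightarrow \quad \mu_U\big(d \setminus \av(\dot{S}, r, n)\big) \leq 2^{1-n} \mu_U(d). \]
\end{claim}

\begin{proof}
Write $P$ for conditional probability given $\ba_\xi$. Put $q = P(d)$, and for $v \in n_j$ put $p(j,v) = P(d \cap \ev{v \in \dot{S}(j)})$. Then $\sum_v p(j,v) \leq 2^{c(j+1)} q$. Since the values of $\dot{S}$ are bounded slaloms, there is almost surely a least $\dot{\ell}$ such that
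\[ P\big(d \cap \ev{\dot{S}(j) \neq \emptyset \mbox{ for some } j \geq \ell}\big) \leq 2^{-n} q \]
holds at $\ell = \dot{\ell}$, and $\dot{\ell}$ is $\ba_\xi$-measurable. Define
\[ \dot{H}(j) = \{ v \in n_j : p(j,v) > 2^{-(j+1)} q \} \mbox{ for } j < \dot{\ell}, \qquad \dot{H}(j) = \emptyset \mbox{ for } j \geq \dot{\ell}. \]
This is a $\ba_\xi$-name of degree $c+1$. On the event $\av(\dot{H}, r, n)$,
\[ P\big(d \setminus \av(\dot{S}, r, n)\big) \leq \sum_{n \leq j < \dot{\ell}} p(j, r(j)) + 2^{-n} q \leq 2^{1-n} q. \]
If that event is in $U$, we may apply $\lim_U$ to this inequality.
\end{proof}

\begin{conv} \label{conv:N}
Fix a large regular $\theta$ and a well-ordering $<^*$ of $H(\theta)$. A \emph{small model} is a countable $N \preceq (H(\theta), \in, <^*)$ which contains $\langle \ba_\xi : \xi \leq \omega_2 \rangle$ and the two sequences of \ref{d:skel}. We write $\delta_N$ for $N \cap \omega_1$. If $S \in N$ is a slalom, then $S = S^\beta$ for some $\beta < \delta_N$, so $r_{\delta_N}$ eventually avoids $S$.
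\end{conv}

The next lemma says that the skeleton, at the height of a small model, is generic for what the model can describe.

\begin{lemma} \label{l:generic}
Let $N$ be a small model and $\delta = \delta_N$. Suppose $N$ contains a $\ba$-name $\dot{S}$ and a sequence $\langle (\xi_n, U_n, d_n) : n < \omega \rangle$, where $U_n$ is a thin ultrafilter on $\ba_{\xi_n}$ and $d_n \in \ba$. Then for all large $n$,
\[ \mu_{U_n}\big(d_n \setminus \av(\dot{S}, r_\delta, n)\big) \leq 2^{1-n} \mu_{U_n}(d_n). \]
\end{lemma}

\begin{proof}
Choose in $N$ a sequence $\langle \dot{H}_n : n<\omega \rangle$ such that $\dot{H}_n$ is given by \ref{c:heavy} for $U_n, \dot{S}, d_n, n$. These names have a common degree. So
\[ S(j) = \bigcup_{n \leq j} \st_{U_n}(\dot{H}_n)(j) \]
defines a slalom in $N$. Take $n_*$ such that $r_\delta(j) \notin S(j)$ for all $j \geq n_*$.

Let $n \geq n_*$. Since $U_n$ is thin, $N$ contains a club witnessing this for $\dot{H}_n$, and $\delta$ lies in that club. So $\av(\dot{H}_n, r_\delta, k) \in U_n$ for some $k$. For each of the finitely many $j$ with $n \leq j < k$, we have $r_\delta(j) \notin \st_{U_n}(\dot{H}_n)(j)$, and so $\ev{r_\delta(j) \notin \dot{H}_n(j)} \in U_n$. Hence $\av(\dot{H}_n, r_\delta, n) \in U_n$, and \ref{c:heavy} gives the inequality.
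\end{proof}

\section{Realizing types over the skeleton} \label{s:ext}

We shall extend thin ultrafilters in two situations: at limits of countable cofinality, and when a type of the random graph is to be realized. Both are instances of one lemma.

\begin{defn}
Let $\eta < \omega_2$. A \emph{coideal} on $\ba_\eta$ is an upward closed $\ml \subseteq \ba_\eta$ with $1 \in \ml$ and $0 \notin \ml$, such that if $b \cup b' \in \ml$ then $b \in \ml$ or $b' \in \ml$.

The coideal $\ml$ is \emph{safe} if there is $z \in H(\theta)$ for which the following holds. Whenever a small model $N$ contains $z$, a $\ba_\eta$-name $\dot{S}$, and a sequence $\langle d_n : n<\omega \rangle$ of members of $\ml$,
\begin{equation} \label{e:safe}
\bigcup_{n<\omega} \big( d_n \cap \av(\dot{S}, r_{\delta_N}, n) \big) \in \ml.
\end{equation}
\end{defn}

\begin{lemma} \label{l:ext}
Every safe coideal on $\ba_\eta$ includes a thin ultrafilter on $\ba_\eta$.
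\end{lemma}

\begin{proof}
Let $\langle N_i : i < \omega_1 \rangle$ be an increasing continuous chain of small models with $z, \eta, \ml \in N_0$ and $\langle N_{i'} : i' \leq i \rangle \in N_{i+1}$. By CH there are at most $\aleph_1$ events in $\ba_\eta$ and at most $\aleph_1$ $\ba_\eta$-names. So each of them lies in some $N_i$.

We choose an increasing sequence of ultrafilters $F_i \subseteq \ml$ on the Boolean algebras $N_i \cap \ba_\eta$. At limits we take unions. At other stages we take the $<^*$-least suitable ultrafilter, which ensures that $F_i \in N_{i+1}$. Because $\ml$ is a coideal, any subset of $N_i \cap \ba_\eta$ whose finite intersections are in $\ml$ extends to an ultrafilter of $N_i \cap \ba_\eta$ included in $\ml$. There is only one further requirement, which concerns $F_{i+1}$ for limit $i$.

So let $i$ be a limit and $\delta = \delta_{N_i}$. Each $\ba_\eta$-name $\dot{S} \in N_i$ lies in some $N_{i'}$ with $i' < i$. Therefore its standard part $\st(\dot{S})$ with respect to $F_i$ is computed from $F_{i'}$, and belongs to $N_i$. By \ref{conv:N} there is a least $k(\dot{S})$ such that $r_\delta(j) \notin \st(\dot{S})(j)$ for all $j \geq k(\dot{S})$. We require that $F_{i+1}$ contain all the events
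\begin{equation} \label{e:promise}
\av(\dot{S}, r_\delta, k(\dot{S})) \qquad (\dot{S} \in N_i \mbox{ a $\ba_\eta$-name}).
\end{equation}
These events belong to $N_{i+1}$. To see that the requirement can be met, fix $b \in F_i$ and $\ba_\eta$-names $\dot{S}_1, \dots, \dot{S}_h \in N_i$. Let $\dot{S}$ be their pointwise union, and let
\[ d_n = b \cap \ev{\, \dot{S}_l(j) = \st(\dot{S}_l)(j) \mbox{ for all } l \leq h \mbox{ and } j < n \,}. \]
Each $d_n$ is in $F_i$, hence in $\ml$, and the sequence of the $d_n$ is in $N_i$. For every $n$,
\[ d_n \cap \av(\dot{S}, r_\delta, n) ~\subseteq~ b \cap \bigcap_{l \leq h} \av(\dot{S}_l, r_\delta, k(\dot{S}_l)). \]
Indeed, the positions $j \geq n$ are taken care of by $\av(\dot{S}, r_\delta, n)$, and the positions with $k(\dot{S}_l) \leq j < n$ by $d_n$. By (\ref{e:safe}), the right-hand side is in $\ml$, as needed.

Now $\bigcup_i F_i$ is an ultrafilter on $\ba_\eta$ included in $\ml$. If $\dot{S} \in N_{i_0}$, then the ordinals $\delta_{N_i}$, for limit $i > i_0$, form a club. By (\ref{e:promise}) this club witnesses thinness for $\dot{S}$.
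\end{proof}

\begin{claim}[Limit stages] \label{c:limit}
Let $\eta \leq \omega_2$ be a limit ordinal, and let $\langle U_\xi : \xi < \eta \rangle$ be an increasing sequence with $U_\xi$ a thin ultrafilter on $\ba_\xi$. Then some thin ultrafilter on $\ba_\eta$ extends every $U_\xi$.
\end{claim}

\begin{proof}
If $\eta$ has uncountable cofinality, then every event of $\ba_\eta$ and every $\ba_\eta$-name appears at an earlier stage. So the union is a thin ultrafilter.

Otherwise let $\langle \xi_t : t<\omega \rangle$ be increasing and cofinal in $\eta$, and write $\mu_t$ for $\mu_{U_{\xi_t}}$. Let
\[ \ml = \{ b \in \ba_\eta : \mu_t(b) > 0 \mbox{ for infinitely many } t \}. \]
This is a coideal. It does not contain the complement of any member of any $U_\xi$, so an ultrafilter included in $\ml$ extends every $U_\xi$.

We check that $\ml$ is safe, with $z = \langle (\xi_t, U_{\xi_t}) : t<\omega \rangle$. Given $N$, $\dot{S}$ and $\langle d_n : n<\omega \rangle$, let $t(n)$ be the least $t \geq n$ with $\mu_t(d_n) > 0$. The function $t(\cdot)$ is in $N$. By \ref{l:generic}, for all large $n$ the event $d_n \cap \av(\dot{S}, r_{\delta_N}, n)$ has positive $\mu_{t(n)}$-measure. This gives (\ref{e:safe}), and \ref{l:ext} applies.
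\end{proof}

Next we isolate what a type of the random graph asks of the Boolean algebra. In the application, $e_{\alpha\beta}$ will be the event that the $\alpha$th and $\beta$th parameters are equal, and $t_\alpha$ will record whether the type requires an edge.

\begin{defn}
A \emph{problem} in $\ba_\xi$ consists of signs $t_\alpha \in \{-1,1\}$ and events $e_{\alpha\beta} \in \ba_\xi$, for $\alpha, \beta < \omega_1$, such that
\[ e_{\alpha\alpha} = 1, \qquad e_{\alpha\beta} = e_{\beta\alpha}, \qquad e_{\alpha\beta} \cap e_{\beta\gamma} \subseteq e_{\alpha\gamma}. \]
It is \emph{admissible} for an ultrafilter $U$ if $e_{\alpha\beta} \notin U$ whenever $\alpha \neq \beta$. It is \emph{solved} by $U$ if there are $b_\alpha \in U$ such that $b_\alpha \cap b_\beta \cap e_{\alpha\beta} = 0$ whenever $t_\alpha \neq t_\beta$.
\end{defn}

\begin{claim}[Successor stages] \label{c:succ}
Let $\xi < \omega_2$, let $U$ be a thin ultrafilter on $\ba_\xi$, and let a problem in $\ba_\xi$ be admissible for $U$. Then some thin ultrafilter on $\ba_{\xi+1}$ extends $U$ and solves the problem.
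\end{claim}

\begin{proof}
Write $\mu$ for $\mu_U$, and $g_\beta$ for the coordinate $(\xi, \beta)$.

\vspace{1mm}
\noindent\emph{Step 1: a random coloring.} Let $\dot{\beta}(\alpha)$ be the least $\beta \leq \alpha$ for which $e_{\alpha\beta}$ holds. This is a $\ba_\xi$-measurable random variable with countably many values, and $\ev{\dot{\beta}(\alpha) = \dot{\beta}(\alpha')} = e_{\alpha\alpha'}$. Put
\[ \sigma_\alpha = t_\alpha \cdot g_{\dot{\beta}(\alpha)}, \qquad b_\alpha = \ev{\sigma_\alpha = 1}. \]
If $t_\alpha \neq t_{\alpha'}$ then $\sigma_\alpha = -\sigma_{\alpha'}$ on $e_{\alpha\alpha'}$. So an ultrafilter containing all the $b_\alpha$ solves the problem.

For finite $s \subseteq \omega_1$, put $b_s = \bigcap_{\alpha \in s} b_\alpha$ and $\sigma_s = \prod_{\alpha \in s} \sigma_\alpha$. Then
\begin{equation} \label{e:fourier}
1_{b_s} = 2^{-|s|} \sum_{s' \subseteq s} \sigma_{s'}.
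\end{equation}
By admissibility, the event that the $\dot{\beta}(\alpha)$ for $\alpha \in s$ are distinct is in $U$. On this event the $\sigma_\alpha$ for $\alpha \in s$ are independent fair signs, conditionally on $\ba_\xi$. Hence $E_U(\sigma_s) = 0$ for $s \neq \emptyset$. It follows that the $\sigma_s$ are orthonormal for the form $(f,f') \mapsto E_U(ff')$, and that $\mu(b_s) = 2^{-|s|}$.

\vspace{1mm}
\noindent\emph{Step 2: each event sees only a small part of the type.} Let $z$ consist of $\xi$, $U$ and the problem. Let $N$ be a small model containing $z$, and let $d \in N \cap \ba_{\xi+1}$. By Bessel's inequality, $E_U(1_d \, \sigma_s) \neq 0$ for only countably many $s$. The set of these $s$ belongs to $N$, so each of them is a subset of $\delta_N$. By (\ref{e:fourier}),
\begin{equation} \label{e:indep}
\mu(d \cap b_s) = 2^{-|s|} \mu(d) \qquad \mbox{for all finite } s \subseteq \omega_1 \setminus \delta_N.
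\end{equation}

\vspace{1mm}
\noindent\emph{Step 3: a safe coideal.} Let
\[ \ml = \{ b \in \ba_{\xi+1} : \mu(b \cap b_s) > 0 \mbox{ for all finite } s \subseteq \omega_1 \}. \]
This is a coideal, as $b_{s \cup s'} = b_s \cap b_{s'}$. It contains neither the complement of a member of $U$ nor the complement of any $b_\alpha$. So by \ref{l:ext} it remains to show that $\ml$ is safe.

Let $N$, $\dot{S}$ and $\langle d_n : n<\omega \rangle$ be given, with $z \in N$, and let $\delta = \delta_N$. Fix a finite $s \subseteq \omega_1$. Write $s_0 = s \cap \delta$ and $s_1 = s \setminus \delta$, and put $d'_n = d_n \cap b_{s_0}$. The sequence of the $d'_n$ is in $N$, and $\mu(d'_n) > 0$ because $d_n \in \ml$. By (\ref{e:indep}),
\[ \mu(d_n \cap b_s) = 2^{-|s_1|} \mu(d'_n). \]
By \ref{l:generic}, applied with $U_n = U$ for all $n$, we have for all large $n$
\[ \mu\big(d'_n \setminus \av(\dot{S}, r_\delta, n)\big) \leq 2^{1-n} \mu(d'_n). \]
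So for all large $n$,
\[ \mu\big(d_n \cap \av(\dot{S}, r_\delta, n) \cap b_s\big) \geq \big(2^{-|s_1|} - 2^{1-n}\big)\, \mu(d'_n) > 0. \]
As $s$ was arbitrary, (\ref{e:safe}) holds.
\end{proof}

\section{The separation theorem} \label{s:sep}

\begin{claim} \label{c:U}
There is a thin ultrafilter $U$ on $\ba$ such that:
\begin{enumerate}
\item $U$ solves every problem in $\ba$ which is admissible for $U$;
\item for some random variable $\dot{m}$ with positive integer values, $\ev{\dot{m} > k} \in U$ for all $k < \omega$.
\end{enumerate}
\end{claim}

\begin{proof}
There are $(\aleph_2)^{\aleph_1} = \aleph_2$ problems in $\ba$, and each lies in $\ba_\xi$ for some $\xi < \omega_2$. List them in order type $\omega_2$, each one cofinally often. We build an increasing chain of thin ultrafilters $U_\xi$ on $\ba_\xi$, for $\xi \leq \omega_2$. The ultrafilter $U_0 = \{1\}$ is thin, since names have bounded values. At limits we use \ref{c:limit}.

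To obtain $U_{\xi+1}$, we apply \ref{c:succ} to the $\xi$th problem, provided that $\xi > 0$ and that this problem lies in $\ba_\xi$ and is admissible for $U_\xi$. Otherwise we apply it to the trivial problem, in which all $t_\alpha = 1$ and $e_{\alpha\beta} = 0$ for $\alpha \neq \beta$.

Then $U = U_{\omega_2}$ satisfies (1). At the first step we used the trivial problem, so by the proof of \ref{c:succ}, $U$ contains the event that the coordinate $(0,n)$ equals $1$, for each $n<\omega$. For (2), let $\dot{m}$ be one more than the least $n$ for which that coordinate equals $-1$.
\end{proof}

\begin{theorem}[Separation theorem] \label{t:sep}
Assume $2^{\aleph_0} = \aleph_1$ and $2^{\aleph_1} = \aleph_2$. There is a regular ultrafilter on $\omega_1$ which saturates $\trg$ but does not saturate $\tmt$.
\end{theorem}

\begin{proof}
Take $\de_0$ and $\jj$ from \ref{f:good}, and $U$ and $\dot{m}$ from \ref{c:U}. Then $\de = \jj^{-1}(U)$ is an ultrafilter on $\omega_1$. It is regular, because it extends $\de_0$.

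\vspace{1mm}
\noindent\emph{The random graph is saturated.} Let $M \models \trg$. Let $a_\alpha : \omega_1 \to M$, for $\alpha < \omega_1$, represent distinct elements of $M^{\omega_1}/\de$, and let signs $t_\alpha$ be given. It suffices to find an element of the ultrapower which differs from each $a_\alpha/\de$ and is joined to it exactly when $t_\alpha = 1$.

The events $e_{\alpha\beta} = \jj(\{ i : a_\alpha(i) = a_\beta(i) \})$, together with the signs, form a problem admissible for $U$. Let $\langle b_\alpha : \alpha < \omega_1 \rangle$ solve it, and choose $B_\alpha \subseteq \omega_1$ with $\jj(B_\alpha) = b_\alpha$. When $t_\alpha \neq t_\beta$, the complement of
\[ Z_{\alpha\beta} = \{ i \in B_\alpha \cap B_\beta : a_\alpha(i) = a_\beta(i) \} \]
is in $\de_0$. By goodness there are $C_\alpha \in \de_0$ such that $C_\alpha \cap C_\beta \cap Z_{\alpha\beta} = \emptyset$ whenever $t_\alpha \neq t_\beta$. By regularity we may shrink them so that each $i$ lies in only finitely many.

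For each $i$, the set $s_i = \{ \alpha : i \in B_\alpha \cap C_\alpha \}$ is finite. If $\alpha, \beta \in s_i$ have opposite signs, then $a_\alpha(i) \neq a_\beta(i)$. So there is $c(i) \in M$ which, for each $\alpha \in s_i$, differs from $a_\alpha(i)$ and is joined to it exactly when $t_\alpha = 1$. Since $B_\alpha \cap C_\alpha \in \de$, the element $c/\de$ is as required.

\vspace{1mm}
\noindent\emph{A type of $\tmt$ is omitted.} Choose disjoint sets $I_k \subseteq \omega_1$, for $k \geq 1$, with $\jj(I_k) = \ev{\dot{m} = k}$. The points in no $I_k$ form a set which $\jj$ sends to $0$, and we add them to $I_1$. Let $m(i) = k$ for $i \in I_k$. Then $\{ i : m(i) > k \} \in \de$ for every $k$.

For $r \in X$, let $a_r(i)$ be a right vertex of $G$ with color $r \rstr m(i)$. Consider
\[ p(x) = \{ R(x, a_r/\de) : r \in X \}. \]
This set has size $\aleph_1$. It is finitely satisfiable in $G^{\omega_1}/\de$, by \ref{o:compat} and \ref{d:G}(b). Suppose that $c/\de$ realizes it. We may assume that each $c(i)$ is a left vertex of level $m(i)$, say with color $v(i) \in W_{m(i)}$. Then
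\begin{equation} \label{e:allmatch}
\{ i : v(i) \mbox{ matches } r \} \in \de \qquad \mbox{for every } r \in X.
\end{equation}

Let $W = \bigcup_k W_k$, and for $w \in W$ let $d_w = \jj(\{ i : v(i) = w \})$. These events are disjoint, and $\bigcup_{w \in W_k} d_w = \ev{\dot{m} = k}$ because $W_k$ is finite. So they form a partition of unity, and define a random variable $\dot{v}$ with values in $W$. For any $W' \subseteq W$,
\begin{equation} \label{e:transfer}
\jj(\{ i : v(i) \in W' \}) = \ev{\dot{v} \in W'}.
\end{equation}
Indeed, the left side contains the right side, and the same is true for $W \setminus W'$.

Define a $\ba$-name of degree $1$ by $\dot{S}(j) = \{ \dot{v}(j) \}$ for $j < \dot{m}$, and $\dot{S}(j) = \emptyset$ otherwise. Since $U$ is thin, there are $\alpha$ and $k$ with $\av(\dot{S}, r_\alpha, k) \in U$. Let $r \in X$ agree with $r_\alpha$ from $k$ on, and satisfy $r(j) \notin \st_U(\dot{S})(j)$ for $j<k$. This is possible as $n_j \geq 2$. Then $\av(\dot{S}, r, 0) \in U$. But $\av(\dot{S}, r, 0)$ is the event that $\dot{v}$ does not match $r$. By (\ref{e:transfer}), this contradicts (\ref{e:allmatch}).
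\end{proof}

Claim \ref{c:qe} and Theorems \ref{t:red} and \ref{t:sep} prove parts (A) and (B) of the Main Theorem.

\section{Consequences for $\tlf^*$} \label{s:cons}

We continue to assume \ref{h:gch}. The first conclusion answers Question \ref{q1}.

\begin{concl} \label{c:main} \emph{ }
\begin{enumerate}
\item For every $\kappa \geq \aleph_2$, we have $\tmt \tlf^*_\kappa \trg$ but not $\tmt \tlf \trg$. So $\tlf^*_\kappa$ is not Keisler's order, and is not even contained in it.
\item The inclusion $\tlf^*_{\aleph_1} \,\subseteq\, \tlf^*_{\aleph_2}$ is strict.
\item For $\kappa \in \{ \aleph_0, \aleph_1 \}$, the inclusion $\tlf^*_{\aleph_0,\kappa} \,\subseteq\, \tlf^*_{\aleph_1,\kappa}$ is strict.
\end{enumerate}
\end{concl}

\begin{proof}
By \ref{t:sep}, $\tmt \tlf \trg$ fails. So by \ref{o:refine}, $\tmt \tlf^*_\kappa \trg$ fails for $\kappa \leq \aleph_1$. All the positive relations come from \ref{t:red}, since $\cc = \aleph_1$.
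\end{proof}

\begin{concl}
If $(\chi,\kappa) \neq (\aleph_0,\aleph_1)$, then $\tlf^*_{\chi,\kappa}$ is not Keisler's order.
\end{concl}

\begin{proof}
If $\kappa \geq \aleph_2$, or if $\kappa$ is infinite and $\chi \geq \aleph_1$, the pair $\tmt, \trg$ is a witness by \ref{t:red} and \ref{t:sep}.

The remaining cases were known. Let $T_0$ be strictly stable without the finite cover property, and let $T_1$ be the theory of an infinite set. Then $T_0 \tlf T_1$ by \cite[VI.5.1]{Shc}. On the other hand, $T_0 \tlf^*_{\aleph_0,\aleph_0} T_1$ fails by \cite[\S 2]{MS1124}. And $T_0 \tlf^*_{\chi,1} T_1$ fails for every $\chi$ by \cite[\S\S 7, 9]{MS1149}, where the interpreting theory may have any size.
\end{proof}

\begin{disc} \label{d:conv}
Theorem \ref{t:red} holds for every uncountable $\lambda$, with a single interpreting theory. So \ref{c:main}(1) is also true under the convention of \cite{MS1124}. Items (2) and (3) rest on a failure at $\lambda = \aleph_1$, and we have proved them only for the convention of \ref{d:star}.
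\end{disc}

\section{Further remarks and open questions}

For countable theories, one pair of parameters survives. For uncountable theories that pair is excluded as well, in ZFC, for a much simpler reason.

\begin{obs} \label{o:unctble}
Let $T$ be the theory of $\aleph_1$ independent equivalence relations $E_\gamma$, each with infinitely many classes. Every regular ultrafilter on an uncountable cardinal saturates $T$. But for no $\chi$ is $T$ below the theory of an infinite set in $\tlf^*_{\chi,\aleph_1}$.
\end{obs}

\begin{proof}
A nonalgebraic $1$-type of $T$ is generated by inequalities together with, for each $\gamma$, either a single formula $E_\gamma(x,a)$ or a set of formulas $\neg E_\gamma(x,a)$. A finite set of formulas of this shape is consistent for any choice of parameters. So a regular family suffices to realize the type in an ultrapower.

Now let $T_*$ interpret both theories, and let $\lambda \geq \aleph_1$. Take an elementary chain $\langle M_\gamma : \gamma < \omega_1 \rangle$ of $\lambda^+$-saturated models of $T_*$ such that $M_{\gamma+1}$ has an element $a_\gamma$ whose $E_\gamma$-class misses $M_\gamma$. The union is $\aleph_1$-saturated, and the infinite set interpreted in it is $\lambda^+$-saturated. It omits $\{ E_\gamma(x,a_\gamma) : \gamma < \omega_1 \}$.
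\end{proof}

\noindent\textbf{Some questions.} The main case left open is the following.

\begin{qst}
On countable theories, is $\tlf^*_{\aleph_1}$ equal to Keisler's order?
\end{qst}

The theory $\tmt$ cannot distinguish between values of $\kappa$ above the continuum, since its hard types reduce to problems of size $\cc$.

\begin{qst}
Do the orders $\tlf^*_\kappa$ coincide for all $\kappa > \cc$?
\end{qst}

\begin{qst}
Is it a theorem of ZFC that $\tlf^*_\kappa$ differs from Keisler's order on countable theories for some $\kappa \geq \aleph_1$?
\end{qst}

\end{document}
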